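**The $p$-compact groups that are telescopes of finite groups.**

Claude

*Autonomous unpublished manuscript*

**Introduction.**

Fix a prime $p$. A $p$-compact group $X$ is given by a connected $p$-complete space $\mathrm{B}X$ whose loop space has finite mod-$p$ cohomology [11]. We call $X$ a *telescope of finite groups* if there are finite groups and homomorphisms $G_1\to G_2\to\cdots$ such that

$$(\operatorname{hocolim}_i \mathrm{B}G_i)^\wedge_p\simeq \mathrm{B}X.$$

Compact connected Lie groups have this property, by a theorem of Friedlander and Mislin [12]. Broto and Møller showed that every simply connected $p$-compact group is a telescope of $p$-local finite groups [9]. This led Wilkerson to ask whether every $p$-compact group is a telescope of finite groups (Question 1.1 of [5]). We show that the answer is no, and determine the connected $X$ for which it is yes. They are those having no simple direct factor whose Weyl group, in Shephard–Todd notation, is one of

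$$G_{24}\ (p=2),\qquad G_{29}\ (p=5),\qquad G_{34}\ (p=7),\qquad G(m,k,n)\ \ (3\leqslant k\mid m\mid p-1,\ n\geqslant p).\qquad(*)$$

In particular the 2-compact group $\mathrm{DI}(4)$, whose Weyl group is $G_{24}$, is not a telescope of finite groups.

The closest earlier work is that of Broto, Levi and Oliver. They decided when the fusion system of a connected $p$-compact group is a union of fusion systems of finite groups [7], and they studied locally finite groups with artinian $p$-subgroups [8]. The list $(*)$ is theirs, and we use their theorem, which depends on the classification of finite simple groups. It does not by itself answer Wilkerson's question, which restricts only the homology of $G=\operatorname{colim}G_i$. For example, $G$ may be multiplied by Hall's universal locally finite group, which is acyclic [3] and contains every finite group. So the $p$-subgroups of $G$ need not embed in $X$, and it is not clear that the subgroups of $X$, or the conjugations between them, come from $G$. Our new result, Theorem 7, says that they do.

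The proof maps a union of Sylow subgroups of the $G_i$ to the Sylow subgroup of $X$, and places the image inside a compact Lie group $\Pi$ whose identity component is a torus. A limit of transfers gives a stable map from $\mathrm{B}G$ to $\mathrm{B}\Pi^\wedge_p$. This map must factor through $\mathrm{B}X$, and the Segal conjecture allows us to read the fusion of $G$ from it. The use of stable maps to detect fusion in finite groups and fusion systems goes back to Martino and Priddy [15] and Ragnarsson [17]. Enlarging an abelian normal subgroup to a torus is also an old device; for central cyclic subgroups it is due to Huebschmann and Kropholler (see [13]).

**Proofs.**

We write $c_g(x)=gxg^{-1}$, and $\mathrm{Rep}(Q,\Gamma)$ for the set of $\Gamma$-conjugacy classes of homomorphisms $Q\to\Gamma$. A discrete $p$-toral group is an extension of some $(\mathbb Z/p^\infty)^r$, called its identity component, by a finite $p$-group. Subgroups of such groups are again discrete $p$-toral. Part (a) of the following statement comes from Theorems 6.3 and 10.7 of [6], and parts (b) and (c) from section 9 of [11].

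**Theorem 1.** *Let $X$ be a connected $p$-compact group of rank $r$. It has a Sylow subgroup, consisting of a discrete $p$-toral group $S$ with identity component $T\cong(\mathbb Z/p^\infty)^r$ and a map $\iota:\mathrm{B}S\to \mathrm{B}X$. The fusion system $\mathcal F$ of $X$ has as morphisms the homomorphisms $\varphi:Q\to R$ between subgroups of $S$ for which $\iota\circ \mathrm{B}\varphi\simeq\iota|_{\mathrm{B}Q}$. The following hold.*

*(a) If $Q$ is a finite $p$-group, each map $\mathrm{B}Q\to \mathrm{B}X$ is homotopic to $\iota\circ \mathrm{B}\alpha$ for some homomorphism $\alpha:Q\to S$. Moreover $\iota\circ \mathrm{B}\alpha\simeq\iota\circ \mathrm{B}\beta$ if and only if $\beta=\varphi\alpha$ for some $\varphi:\alpha(Q)\to S$ in $\mathcal F$.*

*(b) $S/T$ acts faithfully on $T$.*

*(c) $\mathbb Q\otimes H^*(\mathrm{B}X;\mathbb Z_p)$ is a polynomial algebra over $\mathbb Q_p$ on $r$ generators.* ∎

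A fusion system over a finite $p$-group is *realizable* if it is the fusion system of a finite group on a Sylow $p$-subgroup. Following [7], we call $\mathcal F$ *sequentially realizable* if it has realizable subsystems $\mathcal F_1\subseteq\mathcal F_2\subseteq\cdots$, over finite subgroups $S_1\leqslant S_2\leqslant\cdots$ with union $S$, such that every morphism of $\mathcal F$ between finite subgroups lies in some $\mathcal F_i$.

We first construct the Lie group $\Pi$. A unitary group would not serve, because homomorphisms that are not conjugate can become conjugate in every linear representation.

**Lemma 2.** *Every discrete $p$-toral group $D$ is a subgroup of a compact Lie group $\Pi$ such that $\mathrm{Rep}(Q,D)\to\mathrm{Rep}(Q,\Pi)$ is injective for every finite $p$-group $Q$. In particular $\mathrm{Rep}(Q,D)$ is finite.*

*Proof.* Let $A$ be the identity component of $D$, and let $\pi=D/A$. Then $A=L\otimes\mathbb Q_p/\mathbb Z_p$ for a $\mathbb Z_p\pi$-lattice $L$. Choose a $\mathbb Z_p\pi$-lattice $L'$ such that $\mathbb Q_p\otimes(L\oplus L')$ is a free $\mathbb Q_p\pi$-module, and identify this module with $(\mathbb Q_p\pi)^k$. The intersection of $L\oplus L'$ with $(\mathbb Q\pi)^k$ is a $\mathbb Z_{(p)}\pi$-lattice with completion $L\oplus L'$. A finite generating set for it spans a $\mathbb Z\pi$-lattice $\Lambda$ with $\mathbb Z_p\otimes\Lambda\cong L\oplus L'$.

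Let $U=\Lambda\otimes\mathbb R/\mathbb Z$. This is a torus on which $\pi$ acts, and $A$ is a direct summand of the $\pi$-module $U_p$ of elements of $p$-power order. Put

$$\Pi=(U\rtimes D)/\{(a^{-1},a):a\in A\}.$$

Then $\Pi$ is a compact Lie group with identity component $U$, and $\Pi=UD$, $U\cap D=A$.

Suppose that $\alpha,\beta:Q\to D$ are conjugate in $\Pi$. After conjugating $\alpha$ by an element of $D$, we may assume that $\beta=c_u\alpha$ with $u\in U$. Let $Q$ act on $U$ through $\alpha$. Then $q\mapsto\beta(q)\alpha(q)^{-1}$ is a cocycle with values in $A$ that is a coboundary in $U$. The map $H^1(Q;A)\to H^1(Q;U_p)$ is split injective. The kernel of $H^1(Q;U_p)\to H^1(Q;U)$ is killed by $|Q|$, and is a quotient of the $\mathbb Z[1/p]$-module $(U/U_p)^Q$, so it is zero. Hence the cocycle is a coboundary in $A$, and $\beta=c_a\alpha$ for some $a\in A$.

The last assertion holds because a finite group has only finitely many conjugacy classes of homomorphisms to a compact Lie group. ∎

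For a compact Lie group $\Pi$ and a space $Y$, let

$$h(Y)=[\Sigma^\infty Y_+,(\Sigma^\infty \mathrm{B}\Pi_+)^\wedge_p].$$

This is the degree zero part of a cohomology theory that takes mod-$p$ homology equivalences to isomorphisms. A homomorphism $\psi:R\to\Pi$ from a finite group defines an element $\langle\psi\rangle\in h(\mathrm{B}R)$. We write $\mathrm{tr}$ for the transfer in this theory.

**Lemma 3.** *For finite groups $H$, the groups $h(\mathrm{B}H)$ are naturally profinite. For each finite $p$-group $Q$ there is a continuous homomorphism*

$$\tau:h(\mathrm{B}Q)\longrightarrow\mathbb F_p[\mathrm{Rep}(Q,\Pi)]$$

*such that, for $R\leqslant Q$ and $\psi:R\to\Pi$,*

$$\tau(\mathrm{tr}_R^Q\langle\psi\rangle)=\begin{cases}[\psi]&\text{if }R=Q,\\ 0&\text{if }R\ne Q.\end{cases}$$

*Proof.* Since $\mathrm{B}\Pi$ has finite type, the coefficient groups of the theory are finitely generated $\mathbb Z_p$-modules. The same is then true of its values on the finite skeleta of $\mathrm{B}H$. The $\lim^1$ term therefore vanishes, and $h(\mathrm{B}H)$ is the inverse limit of these profinite groups.

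We now apply the Segal conjecture, in the form proved by May, Snaith and Zelewski for a finite source group and a compact Lie target group [16]. For a $p$-group $Q$, and after $p$-completion, it says that $h(\mathrm{B}Q)$ is a free $\mathbb Z_p$-module on the elements $\mathrm{tr}_R^Q\langle\psi\rangle$. Here $(R,\psi)$ runs over representatives of the finitely many $Q\times\Pi$-conjugacy classes of such pairs. Define $\tau$ by taking the coefficients of the pairs with $R=Q$ and reducing them mod $p$. The subgroup $p\,h(\mathrm{B}Q)$ is compact and has finite index, so it is open, and $\tau$ is continuous. ∎

The next lemma deals with the kernels of maps $\mathrm{B}G_i\to \mathrm{B}X$, which need not arise from normal subgroups of $G_i$. It is a known fact about quotients of fusion systems, due to Puig (see [10]), and we include a short proof.

**Lemma 4.** *Let $P$ be a Sylow $p$-subgroup of a finite group $H$. Let $K\leqslant P$ be strongly closed, meaning that every element of $P$ that is $H$-conjugate to an element of $K$ lies in $K$. Then the maps $QK/K\to P/K$ induced by the conjugations $c_g:Q\to P$, for $Q\leqslant P$ and $g\in H$, are exactly the morphisms to $P/K$ in the fusion system $\mathcal E$ of $N_H(K)/K$.*

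*Proof.* Strong closure shows that $K$ is normal in $P$ and that the induced maps are well defined. Every morphism of $\mathcal E$ arises in this way. We prove the converse by downward induction on $|Q|$. By Alperin's fusion theorem we may assume that $g\in N_H(Q)$ and that $N_P(Q)$ is a Sylow subgroup of $N_H(Q)$. If $K\leqslant Q$, then $g$ normalizes $K$ and we are done.

Otherwise let $C$ be the normal subgroup of $N_H(Q)$ consisting of the elements that act trivially on $Q/(Q\cap K)$. Then $C\cap P$ is a Sylow subgroup of $C$, and it contains $N_K(Q)$. By the Frattini argument $g=g_1g_2$, where $g_2\in C$ and $g_1\in N_H(Q)$ normalizes $C\cap P$. The elements $g$ and $g_1$ induce the same map on $QK/K$. Also $g_1$ conjugates $QN_K(Q)=N_{QK}(Q)$ into $P$. This subgroup is strictly larger than $Q$, so the inductive hypothesis applies to it. ∎

For the next three statements, let $G$ be the union of finite subgroups $G_1\leqslant G_2\leqslant\cdots$. Choose Sylow $p$-subgroups $P_i$ of $G_i$ with $P_i\leqslant P_{i+1}$, and let $P$ be their union. Let $X$, $S$, $T$, $\iota$ and $\mathcal F$ be as in Theorem 1.

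**Proposition 5.** *For any map $f:\mathrm{B}G\to \mathrm{B}X$ there is a homomorphism $\rho:P\to S$ such that $f|_{\mathrm{B}P_i}\simeq\iota\circ \mathrm{B}(\rho|_{P_i})$ for all $i$. Given any such $\rho$, let $S_i=\rho(P_i)$. Then the maps*

$$\rho(Q)\longrightarrow S_i,\qquad\rho(x)\longmapsto\rho(gxg^{-1}),$$

*where $Q\leqslant P_i$, $g\in G_i$ and $gQg^{-1}\leqslant P_i$, are well defined. They form a realizable subsystem $\mathcal F_i$ of $\mathcal F$ over $S_i$, and $\mathcal F_i\subseteq\mathcal F_{i+1}$.*

*Proof.* The classes $[\alpha]\in\mathrm{Rep}(P_i,S)$ with $\iota\circ \mathrm{B}\alpha\simeq f|_{\mathrm{B}P_i}$ form a set that is non-empty by Theorem 1(a), and finite by Lemma 2. Under restriction these sets form an inverse system, so they contain a compatible sequence. Conjugating representatives successively by elements of $S$, we obtain homomorphisms that extend one another. Their union is $\rho$.

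For $Q$ and $g$ as in the statement, the inclusion of $Q$ and the map $c_g$ induce homotopic maps $\mathrm{B}Q\to \mathrm{B}G$. By Theorem 1(a) there is a morphism $\chi$ of $\mathcal F$ with $\rho c_g=\chi\rho$ on $Q$. Thus the displayed map is well defined and lies in $\mathcal F$. Taking $Q$ to be cyclic shows that $K_i=P_i\cap\ker\rho$ is strongly closed in $P_i$. By Lemma 4, $\mathcal F_i$ is the fusion system of $N_{G_i}(K_i)/K_i$ on $P_i/K_i\cong S_i$. The inclusions $\mathcal F_i\subseteq\mathcal F_{i+1}$ are immediate from the definition. ∎

We come to the main step.

**Proposition 6.** *Suppose that $f$ is a mod-$p$ homology equivalence, and let $D=\rho(P)$. Then every morphism of $\mathcal F$ between finite subgroups of $D$ lies in some $\mathcal F_i$.*

*Proof.* Choose $\Pi\geqslant D$ as in Lemma 2, use it to define $h$, and regard $\rho$ as a homomorphism to $\Pi$. Let

$$y_i=\mathrm{tr}_{P_i}^{G_i}\langle\rho|_{P_i}\rangle\in h(\mathrm{B}G_i).$$

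These elements need not be compatible under restriction, so we pass to a limit point. Let $C_j$ be the closure in $h(\mathrm{B}G_j)$ of the set of restrictions of the $y_i$ for $i\geqslant j$. Each $C_j$ is compact and non-empty, and restriction sends $C_{j+1}$ into $C_j$. Hence $\lim_j C_j$ is non-empty. Milnor's exact sequence shows that $h(\mathrm{B}G)$ maps onto $\lim_j h(\mathrm{B}G_j)$. So there is an element $y\in h(\mathrm{B}G)$ whose restriction to each $G_j$ lies in $C_j$.

Let $Q$ be a finite $p$-group and let $a:Q\to P_j$ be a homomorphism, not necessarily injective. Write $\Omega(a)$ for the subset of $\mathrm{Rep}(Q,\Pi)$ consisting of the classes $[\chi\rho a]$, where $\chi$ is a morphism of some $\mathcal F_i$ defined on $\rho a(Q)$. We claim that

$$\tau(a^*y)\ \text{is a non-zero linear combination of elements of }\Omega(a).\qquad(1)$$

Take $i\geqslant j$, and let $Q$ act on $G_i/P_i$ through $a$. The double coset formula expresses $a^*y_i$ as a sum over the orbits of this action, each term being a transfer from a point stabilizer. By Lemma 3, only the fixed points contribute to $\tau$, and so

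$$\tau(a^*y_i)=\sum_{gP_i\in(G_i/P_i)^Q}[\rho\, c_g^{-1}a].$$

Every term lies in $\Omega(a)$. The number of terms is congruent to $|G_i:P_i|$ mod $p$, so the sum is non-zero. The map $\tau a^*$ is continuous on $h(\mathrm{B}G_j)$ and takes values in a finite discrete group. Its value at any point of $C_j$ is therefore equal to $\tau(a^*y_i)$ for some $i\geqslant j$. This proves (1).

Now let $R$ be a finite subgroup of $D$, and let $\varphi:R\to D$ be a morphism of $\mathcal F$. Choose $j$ such that $S_j$ contains both $R$ and $\varphi(R)$, and put

$$Q=\{(u,v)\in P_j\times P_j:\rho(u)\in R,\ \rho(v)=\varphi(\rho(u))\}.$$

Let $a,b:Q\to P_j$ be the two projections. Then $\rho a(Q)=R$ and $\rho b=\varphi\rho a$. It follows that

$$f\circ \mathrm{B}a\simeq\iota\circ \mathrm{B}(\rho a)\simeq\iota\circ \mathrm{B}(\rho b)\simeq f\circ \mathrm{B}b.$$

Since $f$ is a mod-$p$ homology equivalence, $y$ is in the image of $f^*:h(\mathrm{B}X)\to h(\mathrm{B}G)$. Hence $a^*y=b^*y$, and (1) shows that $\Omega(a)$ meets $\Omega(b)$.

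There are thus morphisms $\chi,\chi'$ in some $\mathcal F_i$ such that $\chi\rho a$ and $\chi'\rho b$ are conjugate in $\Pi$. By Lemma 2 they are conjugate in $D$, say $\chi\rho a=c_s\chi'\varphi\rho a$ with $s\in D$. As $\rho a$ maps $Q$ onto $R$, we have $\chi=c_s\chi'\varphi$ on $R$. If $i$ is increased so that $s\in S_i$, then $\varphi=\chi'^{-1}c_s^{-1}\chi$ lies in $\mathcal F_i$. ∎

**Theorem 7.** *Let $X$ be a connected $p$-compact group, let $G$ be a countable locally finite group, and let $f:\mathrm{B}G\to \mathrm{B}X$ be a mod-$p$ homology equivalence. Then $\rho:P\to S$ is surjective, and every morphism of $\mathcal F$ between finite subgroups of $S$ is induced by conjugation in $G$. The fusion system of $X$, and that of each direct factor of $X$, is sequentially realizable.*

*Proof.* Let $D=\rho(P)$, and let $T'\leqslant T$ be its identity component, of rank $r'$. We first show that $T'=T$.

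Suppose that $c\in H^*(\mathrm{B}X;\mathbb Z_p)$ restricts to zero on $\mathrm{B}D$. Then $f^*c$ vanishes on each $P_i$, and hence on each $G_i$. Now

$$H^*(\mathrm{B}X;\mathbb Z_p)\cong H^*(\mathrm{B}G;\mathbb Z_p)\cong\lim_iH^*(\mathrm{B}G_i;\mathbb Z_p),$$

the $\lim^1$ term being zero by compactness. So $c=0$. The kernel of restriction from $D$ to $T'$ is killed by $|D:T'|$. Hence $\mathbb Q\otimes H^*(\mathrm{B}X;\mathbb Z_p)$ embeds in $\mathbb Q\otimes H^*(\mathrm{B}T';\mathbb Z_p)$, which is a polynomial algebra on $r'$ generators. Theorem 1(c) gives $r'\geqslant r$, and so $T'=T$.

By Theorem 1(b) we may choose $k$ such that $S/T$ acts faithfully on the finite group $A=\{t\in T:t^{p^k}=1\}$. Since $A\leqslant D$, Proposition 6 shows that for large $i$ we have $A\leqslant S_i$ and

$$\mathrm{Aut}_{S_i}(A)\leqslant\mathrm{Aut}_S(A)\leqslant\mathrm{Aut}_{\mathcal F_i}(A).$$

The system $\mathcal F_i$ comes from a finite group with Sylow subgroup $S_i$, and $A$ is normal in $S_i$. Therefore $\mathrm{Aut}_{S_i}(A)$ is a Sylow $p$-subgroup of $\mathrm{Aut}_{\mathcal F_i}(A)$. As $\mathrm{Aut}_S(A)$ is a $p$-group, it equals $\mathrm{Aut}_{S_i}(A)$, and so $S=S_iC_S(A)=S_iT$. Thus $D=S$. The assertions concerning $\mathcal F$ now follow from Propositions 5 and 6.

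Finally suppose that $\mathrm{B}X=\mathrm{B}Y\times \mathrm{B}Z$. We may take $S=S_Y\times S_Z$, with $\iota$ the product map. The first component $\rho_Y$ of $\rho$ is surjective. Proposition 5, applied to $\rho_Y$ and the composite $\mathrm{B}G\to \mathrm{B}X\to \mathrm{B}Y$, gives an increasing sequence of realizable subsystems of the fusion system of $Y$. Let $\varphi:R\to S_Y$ be a morphism of that fusion system, with $R$ finite. Then $\varphi\times1:R\times1\to S$ is a morphism of $\mathcal F$, so it is induced by conjugation in some $G_i$. The same conjugation induces $\varphi$, which therefore lies in the $i$th subsystem. ∎

To apply this we need the classification of connected $p$-compact groups [1], [2]. It expresses $\mathrm{B}X$ as the product of $\mathrm{B}L^\wedge_p$, for a compact connected Lie group $L$, with the classifying spaces of finitely many exotic simple $p$-compact groups. Each exotic factor is determined by its Weyl group $W$. Those for which $p$ divides $|W|$ are the groups in the list $(*)$, together with

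$$G_{12}\ (p=3),\qquad G_{31}\ (p=5),\qquad G(m,k,n)\ \ (k\leqslant2,\ k\mid m,\ 3\leqslant m\mid p-1,\ n\geqslant p).\qquad(**)$$

The next result is due to Broto, Levi and Oliver [7].

**Theorem 8.** *Let $Y$ be an exotic simple $p$-compact group with Weyl group $W$. If $W$ is in the list $(*)$, the fusion system of $Y$ is not sequentially realizable. If $W$ is in the list $(**)$, it is the fusion system of a subgroup of $GL_N(\overline{\mathbb F}_q)$, for some $N$ and some prime $q\ne p$.* ∎

We can now answer Wilkerson's question.

**Theorem 9.** *A connected $p$-compact group is a telescope of finite groups if and only if none of its exotic simple factors has Weyl group in the list $(*)$. In particular, $\mathrm{DI}(4)$ is not a telescope of finite groups, and there are counterexamples at every prime $p\geqslant5$.*

*Proof.* Suppose that $X$ is the telescope of $G_1\to G_2\to\cdots$. The colimit $G$ is countable and locally finite, and $\operatorname{hocolim}_i\mathrm{B}G_i\simeq \mathrm{B}G$. The space $\mathrm{B}G^\wedge_p\simeq \mathrm{B}X$ is $p$-complete, so $\mathrm{B}G\to \mathrm{B}X$ is a mod-$p$ homology equivalence (I.5.2 of [4]). By Theorem 7, each direct factor of $X$ has a sequentially realizable fusion system. By Theorem 8, no factor has Weyl group in $(*)$. For $p\geqslant5$ that list contains $G(p-1,p-1,p)$.

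For the converse, a finite product of telescopes is a telescope, so we may treat each factor separately. In each case it suffices to find a countable locally finite group $\Gamma$ whose $p$-completed classifying space is that of the factor.

For the Lie factor, take the group of $\overline{\mathbb F}_q$-points of the corresponding reductive group, with $q\ne p$ [12]. For an exotic factor of rank $r$ whose Weyl group has order prime to $p$, take $(\mathbb Z/p^\infty)^r\rtimes W$. For a factor in $(**)$, take the group $\Gamma$ supplied by Theorem 8. By Theorem 8.10 of [6], $\mathrm{B}\Gamma^\wedge_p$ is a classifying space for the fusion system of $\Gamma$. Such classifying spaces are unique up to homotopy [14], so this is the space required. ∎

The obstruction also applies to disconnected $p$-compact groups. If $\mathrm{B}G\to \mathrm{B}X$ is a mod-$p$ homology equivalence, then so is its pullback to the universal cover of $\mathrm{B}X$, because $\pi_1\mathrm{B}X$ is a finite $p$-group. Hence the identity component of a telescope of finite groups is again such a telescope. We have not determined whether the converse holds.
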